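\documentclass[letterpaper,11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\curl}{\nabla\times}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Bloch Waves in High Contrast Electromagnetic Crystals:\\ A Short Proof by Reflection}
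\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Lipton, Viator, Jim\'enez Bola\~nos and Adili on the analytic dependence of the band structure of a three-dimensional photonic crystal on the dielectric contrast. The convergence radius, the separation of spectral branches and the error estimates are recovered with the original constants. The theory of vector layer potentials is replaced by one inequality, which is obtained by reflecting a field across the interface. Periodic and quasiperiodic waves are treated together, and the inclusions need only have $C^1$ boundary.
\end{abstract}

\maketitle

\section{Introduction}

The frequencies at which light can travel through a periodic dielectric are determined by the Bloch eigenvalues of the Maxwell system. When the two materials of the crystal have very different dielectric constants, it is natural to expand these eigenvalues in the reciprocal of the contrast. To apply the expansion to a given crystal, one has to know how large the contrast must be.

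Let $Y=(0,1]^3$ be the period cell. The inclusions occupy a nonempty open set $D$ with $C^1$ boundary, whose closure lies in the interior of $Y$. The host is $H=Y\setminus D$. Neither phase is assumed to be connected or simply connected. The reciprocal of the dielectric constant is the periodic function $a=k\chi_H+\chi_D$, where $k$ is the contrast. In a non-magnetic crystal, the magnetic field of a Bloch wave with quasi-momentum $\alpha\in Y^*=(-\pi,\pi]^3$ satisfies:
\begin{equation}\label{bloch}
\curl(a\,\curl\bh)=\xi\bh,\qquad \nabla\cdot\bh=0,\qquad \bh(x+p)=e^{i\alpha\cdot p}\,\bh(x)\quad(p\in\mathbb{Z}^3),
\end{equation}
where $\xi=(\omega/c)^2$, with $\omega$ the frequency and $c$ the speed of light.

The limit of infinite contrast is studied in \cite{HL} for scalar waves and in \cite{BBF} for the Maxwell system. For scalar waves at finite contrast, Lipton and Viator \cite{LV} found power series in $z=1/k$ with an explicit convergence radius. Lipton, Viator, Jim\'enez Bola\~nos and Adili \cite{LVJA} proved the corresponding theorem for \eqref{bloch}. It says that the problem continues holomorphically to all complex $k$ outside a countable set determined by the resonances of the crystal, and that each eigenvalue group is analytic in an explicit disk $|z|<r^*$.

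Most of the work in \cite{LVJA} goes into showing that the operator which defines the resonances is compact. The source-free fields are parametrized by vector single layer potentials with densities in a tangential Sobolev space of negative order. The operator is then conjugated to the magnetic dipole operator, and from there to the scalar Neumann--Poincar\'e operator, whose compactness is quoted. Recent related work also proceeds through boundary integrals; see \cite{JLV} for scalar crystals and \cite{CGL} for the spectral theory of the magnetic dipole operator.

In this paper the compactness is proved directly. In each phase, a source-free field has no more energy than any field that agrees with it in the other phase. Its own mirror image across $\partial D$, suitably cut off, is such a competitor. Hence the two phases carry almost the same energy, up to a term of lower order, and this is the compactness we need. Apart from this argument, the proof uses only Fourier series and textbook facts about Sobolev functions and bounded operators. The radius $r^*$ comes from the triangle inequality. The assumptions are slightly weaker than those of \cite{LVJA}, where $\partial D$ is of class $C^{1,\gamma}$ and the lowest resonance is supposed to lie in $(-1/2,0)$. Here the lower bound is proved, and the upper bound is not needed.

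Several ideas are borrowed. The three invariant subspaces, the operator family $A(z)$ and the formula for $r^*$ are those of \cite{LV,LVJA}. The separation of contrast from geometry goes back to Bergman \cite{Bergman} and to Golden and Papanicolaou \cite{GP}, and the contour integral argument is classical \cite{Kato}. The comparison of interior and exterior energies is Poincar\'e's variational problem \cite{KPS}, and Ahlfors \cite{Ahlfors} estimated its eigenvalues in the plane by mapping one side of a curve to the other. Bonnet-Ben Dhia, Chesnel and Ciarlet used reflections to prove Fredholm properties of scalar problems with sign-changing coefficients \cite{BCC1}, and reduced the Maxwell case to scalar problems \cite{BCC2}. Nguyen and Sil \cite{NS} reflected the Maxwell fields themselves to prove limiting absorption principles. What we add is the observation that one reflection and the Dirichlet principle supply all the geometric information that the theorem of \cite{LVJA} requires.

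Section~\ref{setting} introduces the resonances and proves the reflection inequality. Section~\ref{band} continues the solution operator to complex contrast. The main theorem is stated in Section~\ref{radius}, and its proof is completed in Section~\ref{derivation}. Section~\ref{layers} is a supplement which that proof does not use. It checks that our resonances are the ones defined by layer potentials in \cite{LVJA}, and it recovers the formulas given there for the terms of the series. We do not revisit the description of the limit spectrum or the bounds for special geometries in \cite{LVJA}, which are separate from the main theorem.

\section{Hilbert Space Setting and Quasiperiodic Resonances}\label{setting}

We fix $\alpha\in Y^*$ and drop it from most of the notation. Let $L^2_\#$ be the space of $\alpha$-quasiperiodic fields in $L^2_{loc}(\mathbb{R}^3,\mathbb{C}^3)$, with inner product $(\bu,\bv)=\int_Y\bu\cdot\overline{\bv}\,dx$. The $L^2$ norm over a set $\Omega$ is written $\|\cdot\|_\Omega$. Every $\bu\in L^2_\#$ has an orthogonal expansion:
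\[
\bu(x)=\sum_{q\in\alpha+2\pi\mathbb{Z}^3}\hat{\bu}(q)\,e^{iq\cdot x}.
\]
Since $|\alpha_i|\le\pi$, each frequency $q\neq0$ in this sum satisfies $|q|\ge\kappa$, where:
\[
\kappa=|\alpha|\quad\text{if }\alpha\neq0,\qquad\qquad\kappa=2\pi\quad\text{if }\alpha=0.
\]

Let $J$ be the space of divergence-free fields in $L^2_\#\cap H^1_{loc}$, required to have mean zero when $\alpha=0$. We set:
\[
\langle\bu,\bv\rangle=\int_Y\curl\bu\cdot\curl\overline{\bv}\,dx,\qquad\|\bu\|=\|\curl\bu\|_Y.
\]
Let $\Pi$ be the orthogonal projection in $L^2_\#$ that replaces each $\hat\bu(q)$ by its component perpendicular to $q$, and deletes the term $q=0$ if there is one.

\begin{lemma}\label{fourier}
The space $J$ is a Hilbert space under $\langle\cdot,\cdot\rangle$, and the inclusion $\iota:J\to L^2_\#$ is compact with $\|\iota\|\le\kappa^{-1}$. If $\bv$ and $\curl\bv$ belong to $L^2_\#$, then $\Pi\bv\in J$ and $\curl\Pi\bv=\curl\bv$.
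\end{lemma}

\begin{proof}
For $\bu\in J$ we have $q\cdot\hat\bu(q)=0$, so $\|\bu\|^2=\sum|q|^2|\hat\bu(q)|^2$. Only frequencies with $|q|\ge\kappa$ occur, and $|q|\to\infty$, which gives the first assertion. The second holds because $\Pi$ does not change $q\times\hat\bv(q)$.
\end{proof}

The adjoint $\iota^*:L^2_\#\to J$ is $(-\Delta_\alpha)^{-1}\Pi$, where $\Delta_\alpha$ is the quasiperiodic Laplacian.

\subsection{The Resonance Operator}
Define a self-adjoint operator $Q$ on $J$, with $0\le Q\le I$, by:
\[
\langle Q\bu,\bv\rangle=\int_H\curl\bu\cdot\curl\overline{\bv}\,dx.
\]
The resonance operator is $T=Q-\frac12I$. It measures the difference of the energies in the two phases:
\begin{equation}\label{T}
\langle T\bu,\bu\rangle=\tfrac12\|\curl\bu\|_H^2-\tfrac12\|\curl\bu\|_D^2.
\end{equation}
The kernels of $T-\frac12I$ and $T+\frac12I$ are, respectively:
\[
W_1=\{\bu\in J:\ \curl\bu=0\text{ in }D\},\qquad W_2=\{\bu\in J:\ \curl\bu=0\text{ in }H\}.
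\]
They are therefore orthogonal, and the space $W_3=(W_1\oplus W_2)^\perp$ of \emph{source-free fields} is invariant under $T$. We write $P_i$ for the orthogonal projection of $J$ onto $W_i$.

\begin{definition}\label{resonances}
The \emph{resonances} of the crystal at quasi-momentum $\alpha$ are the points of the spectrum $\sigma(T;W_3)$ of the restriction of $T$ to $W_3$.
\end{definition}

\subsection{Reflection Across the Interface}
The next lemma is the only step in the proof of the main theorem that uses the regularity of $\partial D$.

\begin{lemma}\label{reflection}
For every $\delta>0$ there is a constant $C_\delta$ such that all $\bu\in W_3$ satisfy:
\begin{equation}\label{balance}
\|\curl\bu\|_D\le(1+\delta)\|\curl\bu\|_H+C_\delta\|\bu\|_Y,
\end{equation}
together with the same inequality with $D$ and $H$ interchanged.
\end{lemma}

\begin{proof}
\emph{The Dirichlet principle.} Suppose that $\bv$ and $\curl\bv$ belong to $L^2_\#$ and that $\bv=\bu$ in $H$. By Lemma~\ref{fourier}, $\Pi(\bu-\bv)$ lies in $W_2$, so it is orthogonal to $\bu$. This says that $\int_D\curl\bu\cdot\curl\overline{(\bu-\bv)}\,dx=0$, and the Cauchy--Schwarz inequality gives:
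\begin{equation}\label{dirichlet}
\|\curl\bu\|_D\le\|\curl\bv\|_D.
\end{equation}
Note that the competitor $\bv$ does not have to be divergence-free.

\emph{The reflection.} Let $\bn$ be the outward unit normal of $D$, and let $\bnu$ be a smooth vector field uniformly close to $\bn$ on $\partial D$. The $C^1$ map $(y,t)\mapsto y+t\bnu(y)$ is injective on the compact set $\partial D\times\{0\}$ and has invertible differential there. By the inverse function theorem and compactness, for small $\tau$ it is a diffeomorphism of $\partial D\times(-\tau,\tau)$ onto a neighborhood $U$ of $\partial D$ inside the cell. Points with $t<0$ lie in $D$, and points with $t>0$ lie in $H$. The reflection:
\[
R(y+t\bnu(y))=y-t\bnu(y)
\]
is a $C^1$ diffeomorphism of $U$ that exchanges the two sides. On $\partial D$, its Jacobian matrix fixes tangent vectors and reverses $\bnu$, so $R'=I-2\,\bnu\otimes\bn/(\bnu\cdot\bn)$ there. This tends uniformly to the orthogonal matrix $I-2\,\bn\otimes\bn$ as $\bnu\to\bn$. Choosing first $\bnu$ and then $\tau$, we can thus arrange that:
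\begin{equation}\label{distortion}
|\adj R'|\le(1+\delta)\,|\det R'|^{1/2}\quad\text{in }U,
\end{equation}
where $\adj$ denotes the adjugate, measured in the operator norm.

\emph{The competitor.} Choose $\eta\in C_c^\infty(U)$ with $0\le\eta\le1$ and $\eta=1$ near $\partial D$, and put $\bff=\eta\bu$. Let $F$ be the locally Lipschitz map equal to the identity in $U\cap H$ and to $R$ in $U\cap D$. Each $f_i\circ F$ is the even reflection of an $H^1$ function, so it belongs to $H^1(U)$, and its support is compact in $U$. On $Y$ we set:
\[
\bv=\chi_H(1-\eta)\,\bu+\sum_{i=1}^3(f_i\circ F)\,\nabla F_i,
\]
and we extend $\bv$ quasiperiodically. Then $\bv=\bu$ in $H$. The first term is in $H^1_{loc}$ and vanishes in $D$. The distributional curl of the second term is:
\[
\sum_i\nabla(f_i\circ F)\times\nabla F_i=\sum_{i,l}\big((\partial_lf_i)\circ F\big)\,\nabla F_l\times\nabla F_i=(\adj F')\,\big((\curl\bff)\circ F\big),
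\]
which is square integrable. Hence \eqref{dirichlet} applies. By \eqref{distortion} and the change of variables $x\mapsto R(x)$:
\[
\|\curl\bv\|_D\le(1+\delta)\|\curl(\eta\bu)\|_H\le(1+\delta)\big(\|\curl\bu\|_H+\|\nabla\eta\|_{L^\infty}\|\bu\|_Y\big).
\]
This proves \eqref{balance}. The same argument, with $D$ and $H$ interchanged and $W_1$ in place of $W_2$, proves the other inequality.
\end{proof}

\subsection{Compactness of the Resonance Operator}

\begin{theorem}\label{compact}
The operator $T$ is compact on $W_3$. The resonances form a compact subset of the open interval $(-1/2,1/2)$ and can accumulate only at $0$.
\end{theorem}

\begin{proof}
Let $\{\bu_n\}$ be an orthonormal sequence in $W_3$. Since $\iota$ is compact, $\|\bu_n\|_Y\to0$. Lemma~\ref{reflection} gives, for every $\delta>0$:
\[
\big|\,\|\curl\bu_n\|_H-\|\curl\bu_n\|_D\big|\le\delta+C_\delta\|\bu_n\|_Y.
\]
By \eqref{T}, it follows that $\langle T\bu_n,\bu_n\rangle\to0$. So for each $\varepsilon>0$ the spectral subspaces of $T$ in $W_3$ for $[\varepsilon,\infty)$ and $(-\infty,-\varepsilon]$ are finite-dimensional, and $T$ is compact on $W_3$. Every nonzero resonance is then an eigenvalue. The values $\pm1/2$ are excluded, because their eigenspaces $W_1$ and $W_2$ are orthogonal to $W_3$.
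\end{proof}

\section{Band Structure for Complex Contrast}\label{band}

For $k\in\mathbb{C}$ and $\bh,\bv\in J$, we have:
\[
\int_Ya\,\curl\bh\cdot\curl\overline{\bv}\,dx=\langle T_k\bh,\bv\rangle,\qquad T_k=kQ+(I-Q).
\]
Thus $\curl a\curl{}=-\Delta_\alpha T_k$ as a map from $J$ to its antidual $J^*$, where $-\Delta_\alpha:J\to J^*$ is the Riesz isomorphism.

As in \cite{LVJA}, we call $\xi$ a \emph{Bloch eigenvalue} if \eqref{bloch} has a nonzero solution in $J$. For $\alpha=0$, this sets aside the constant solutions, which have $\xi=0$. By Lemma~\ref{fourier}, testing \eqref{bloch} against a smooth quasiperiodic field $\bphi$ is the same as testing it against $\Pi\bphi\in J$. So for $\bh\in J$, problem \eqref{bloch} is equivalent to:
\begin{equation}\label{weak}
T_k\bh=\xi\,\iota^*\iota\bh.
\end{equation}

The exceptional values of $k$ and of $z=1/k$ are:
\[
Z=\{0\}\cup\left\{\frac{\mu-1/2}{\mu+1/2}:\mu\in\sigma(T;W_3)\right\},\qquad
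\mathcal{S}=\left\{\frac{\mu+1/2}{\mu-1/2}:\mu\in\sigma(T;W_3)\right\}.
\]
By Theorem~\ref{compact}, the sets $Z\setminus\{0\}$ and $\mathcal{S}$ are compact subsets of $(-\infty,0)$ which can accumulate only at $-1$.

Every point $t$ in the spectrum of $Q$ on $W_2^\perp=W_1\oplus W_3$ is either $1$ or $1/2+\mu$ for some resonance $\mu$. Hence $t+z(1-t)\neq0$ when $z\notin\mathcal{S}$, and for such $z$ we may define:
\begin{equation}\label{A}
A(z)=\iota\Big[P_2+z\big(Q+z(I-Q)\big)^{-1}(I-P_2)\Big]\iota^*,
\end{equation}
where the inverse is taken on $W_2^\perp$.

\begin{theorem}\label{extension}
The operators $A(z)$ are compact on $L^2_\#$ and holomorphic in $z\in\mathbb{C}\setminus\mathcal{S}$. The operator $A(0)=\iota P_2\iota^*$ is self-adjoint and nonnegative. For $k\notin Z$, the operator $T_k$ is invertible, $A(1/k)=\iota T_k^{-1}\iota^*$, and the Bloch eigenvalues are the reciprocals of the nonzero eigenvalues of $A(1/k)$, with the same eigenfunctions.
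\end{theorem}

\begin{proof}
The first two statements follow from \eqref{A}, since $\iota$ is compact and inversion is holomorphic. Let $k=1/z\notin Z$. Then $T_k=I$ on $W_2$ and $T_k=z^{-1}(Q+z(I-Q))$ on $W_2^\perp$, so the bracket in \eqref{A} is $T_k^{-1}$. Equation \eqref{weak} now reads $\bh=\xi A(z)\bh$, which forces $\xi\neq0$ if $\bh\ne0$. Conversely, an eigenfunction of $A(z)$ with nonzero eigenvalue lies in the range of $\iota$, and so solves \eqref{weak}.
\end{proof}

\section{Convergence Radius and Separation of Spectral Branches}\label{radius}

Let $\beta_0>0$ be an eigenvalue of $A(0)$, of multiplicity $m$. Let $\Gamma$ be a positively oriented simple closed contour in the resolvent set of $A(0)$ that encloses $\beta_0$ and no other point of $\sigma(A(0))$. In particular, the point $0\in\sigma(A(0))$ lies outside $\Gamma$. Let $\mu^-\in(-1/2,1/2)$ be a lower bound for the resonances; one exists by Theorem~\ref{compact}. The choice made in \cite{LVJA} is the lowest resonance itself. We set:
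\begin{equation}\label{rstar}
d=\dist\big(\Gamma,\sigma(A(0))\big),\qquad z^*=\frac{\mu^-+1/2}{\mu^--1/2},\qquad
r^*=\frac{\kappa^2d\,|z^*|}{\dfrac{1}{1/2-\mu^-}+\kappa^2d}.
\end{equation}
Since $\kappa^2=|\alpha|^2$ for $\alpha\neq0$ and $\kappa^2=4\pi^2$ for $\alpha=0$, this is the radius of \cite{LVJA} in both cases. The following statement contains the main theorem of that paper, Theorem~7.5, along with Theorems~7.1, 7.2 and 7.4.

\begin{theorem}[Analyticity, separation of spectra and error estimates]\label{main}
For every $\alpha\in Y^*$, the following hold.
\begin{enumerate}
\item The operator $\curl(k\chi_H+\chi_D)\curl{}:J\to J^*$ is holomorphic in $k$ and has a holomorphic inverse on $\mathbb{C}\setminus Z$. For $k\notin Z$, the Bloch eigenvalues are $\lambda_j(k,\alpha)=1/\beta_j(1/k)$, where the $\beta_j(z)$ are the nonzero eigenvalues of $A(z)$. They have finite multiplicity and no finite accumulation point.

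\item For $|z|<r^*$, the contour $\Gamma$ lies in the resolvent set of $A(z)$, and so splits its spectrum into two parts. The projection:
\[
P(z)=-\frac{1}{2\pi i}\oint_\Gamma(A(z)-\zeta)^{-1}\,d\zeta
\]
is holomorphic in this disk and has rank $m$. In particular, the ranges of $P(z)$ and $P(0)$ are isomorphic.

\item Let $\beta_{(1)}(z),\dots,\beta_{(m)}(z)$ be the eigenvalues of $A(z)$ inside $\Gamma$, counted with algebraic multiplicity. This eigenvalue group is analytic for $|z|<r^*$, that is, for $|k|>1/r^*$ and at $k=\infty$: every symmetric polynomial in the $\beta_{(i)}(z)$, or in their reciprocals, is holomorphic there. When $m=1$, the Bloch eigenvalue itself is holomorphic there.

\item The mean of the group has an expansion:
\[
\hat\beta(z)=\frac1m\sum_{i=1}^m\beta_{(i)}(z)=\beta_0+\sum_{n=1}^\infty\hat\beta_nz^n,
\]
which converges uniformly on compact subsets of the disk $|z|<r^*$. In this disk, for every $N\ge0$:
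\[
\Big|\hat\beta(z)-\beta_0-\sum_{n=1}^N\hat\beta_nz^n\Big|\le\frac{d\,|z|^{N+1}}{(r^*)^N\,(r^*-|z|)}.
\]
\end{enumerate}
\end{theorem}

\section{Derivation of the Convergence Radius and Error Estimates}\label{derivation}

One estimate remains to be made.

\begin{lemma}\label{estimate}
If $|z|<r^*$, then $z\notin\mathcal{S}$ and $\|A(z)-A(0)\|<d$.
\end{lemma}

\begin{proof}
The spectrum of $Q$ on $W_2^\perp$ lies in $[1/2+\mu^-,1]$. For $t$ in this interval:
\[
|t+z(1-t)|\ \ge\ t-|z|(1-t)\ \ge\ (1/2-\mu^-)(|z^*|-|z|),
\]
because the middle expression increases with $t$. The right side is positive since $r^*<|z^*|$, so $z\notin\mathcal{S}$. From \eqref{A}, the spectral theorem and $\|\iota\|\le\kappa^{-1}$, we get:
\[
\|A(z)-A(0)\|\le\frac{|z|}{\kappa^2\,(1/2-\mu^-)(|z^*|-|z|)}.
\]
This bound increases strictly with $|z|$, and equals $d$ at $|z|=r^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
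Property 1 follows from Theorem~\ref{extension}, since $T_k$ is affine in $k$ and $A(1/k)$ is compact.

Let $|z|<r^*$. If $\dist(\zeta,\sigma(A(0)))\ge d$, then $\|(A(0)-\zeta)^{-1}\|\le1/d$ by self-adjointness. Lemma~\ref{estimate} and the Neumann series then show that $A(z)-\zeta$ is invertible. Thus $\sigma(A(z))$ is covered by the open disks of radius $d$ centered at the points of $\sigma(A(0))$. None of these disks meets $\Gamma$, so each lies on the same side of $\Gamma$ as its center. Hence $\Gamma$ is in the resolvent set of $A(z)$, and the eigenvalues inside it satisfy:
\begin{equation}\label{close}
|\beta_{(i)}(z)-\beta_0|<d.
\end{equation}

It follows that, for each $l\in\mathbb{Z}$, the operator:
\[
X_l(z)=-\frac1{2\pi i}\oint_\Gamma\zeta^l\,(A(z)-\zeta)^{-1}\,d\zeta
\]
is holomorphic for $|z|<r^*$. In particular, so is $P=X_0$. Two projections at distance less than $1$ have the same rank, since each is injective on the range of the other. So $\rank P(z)=m$ throughout the disk, which proves property 2.

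Since $0$ is outside $\Gamma$, the operator $X_l(z)$ acts as the $l$-th power of $A(z)$ on the range of $P(z)$ and vanishes on its kernel. So it has rank $m$, and $\tr X_l(z)=\sum_i\beta_{(i)}(z)^l$. This trace is holomorphic. Indeed, the difference quotients of $X_l$ at a point converge in norm, any two of them differ by an operator of rank at most $3m$, and $|\tr X|\le\|X\|\rank X$. Symmetric polynomials are polynomials in the power sums, so property 3 follows.

Finally, $\hat\beta-\beta_0$ is holomorphic for $|z|<r^*$, vanishes at $0$, and is bounded by $d$ in view of \eqref{close}. Cauchy's inequalities give $|\hat\beta_n|\le d\,(r^*)^{-n}$. Summing the geometric series over $n>N$ gives property 4.
\end{proof}

\section{Layer Potential Form of the Resonances and the Power Series}\label{layers}

The proof of the main theorem is complete. We now relate Definition~\ref{resonances} to the boundary operators of \cite{LVJA}. Two more facts are read off from the Fourier expansion. First, the curl maps $J$ bijectively onto $\ran\Pi$. Second, $\ker\Pi$ is spanned by the gradients of quasiperiodic $H^1_{loc}$ functions, together with the constant fields when $\alpha=0$.

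We mark traces from $H$ by $+$ and traces from $D$ by $-$. If $\bw\in L^2_\#$ is curl-free in each phase, its tangential traces in $H^{-1/2}(\partial D)^3$ are defined by Green's formula \cite[Theorem I.2.11]{GR}, which here states that:
\begin{equation}\label{green}
\curl(\chi_H\bw)=(\bn\times\bw^+)\,ds,\qquad\curl(\chi_D\bw)=-(\bn\times\bw^-)\,ds.
\end{equation}
The space of densities is $V=\{\bn\times\nabla f:f\in H^{1/2}(\partial D)\}$. The single layer potential is $S\brho=(-\Delta_\alpha)^{-1}(\brho\,ds)$, taken with mean zero when $\alpha=0$. The magnetic dipole operator $M$ sends $\brho$ to the average of the two traces of $\bn\times\curl S\brho$. The sign of $S$ is chosen to match the jump relations $\bn\times\curl S\brho\,|^\pm=\pm\frac12\brho+M\brho$ used in \cite{LVJA}.

\begin{theorem}
The map $S:V\to W_3$ is a bijection, and $T=SMS^{-1}$ on $W_3$. For $|z|<|z^*|$, we have $A(z)=A(0)+\sum_{n\ge1}z^nA_n$ with:
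\[
A_n=\iota\Big[\delta_{n1}P_1+S\big(M-\tfrac12I\big)^{n-1}\big(M+\tfrac12I\big)^{-n}S^{-1}P_3\Big]\iota^*,
\]
where $\delta_{n1}$ is the Kronecker symbol.
\end{theorem}

\begin{proof}
Let $\brho=\bn\times\nabla f\in V$, and extend $f$ to an $H^1$ function with compact support in the open cell. Define $\bu\in J$ by:
\[
\langle\bu,\bv\rangle=\int_H\nabla f\cdot\curl\overline\bv\,dx=-\int_D\nabla f\cdot\curl\overline\bv\,dx,\qquad\bv\in J.
\]
The first integral vanishes on $W_2$ and the second on $W_1$, so $\bu\in W_3$. Taking $\bv=\Pi\bphi$ and using \eqref{green}, we find $-\Delta\bu=\brho\,ds$. Hence $\bu=S\brho$, and $S$ maps $V$ injectively into $W_3$.

Conversely, let $\bu\in W_3$ and $\bw=\curl\bu$. Testing against $\Pi\bphi$, with $\bphi$ supported in one phase, shows that $\bw$ is curl-free in each phase. It is also a gradient in each. To see this, let $\Omega$ be $D$ or the interior of $H$, and let $\mathbf{g}\in L^2(\Omega)^3$ be orthogonal to $\nabla H^1(\Omega)$. Extended by zero to $Y$, the field $\mathbf{g}$ is orthogonal to $\ker\Pi$. It is therefore the curl of an element of $W_2$ or $W_1$, and so is orthogonal to $\bw$. Since $\nabla H^1(\Omega)$ is closed by Poincar\'e's inequality, we obtain $\bw=\nabla\psi^-$ in $D$ and $\bw=\nabla\psi^+$ in $H$, with $\psi^\pm$ of class $H^1$. Now \eqref{green} and the definition of $T$ give:
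\begin{align*}
-\Delta\bu&=\curl\bw=(\bn\times\bw^+-\bn\times\bw^-)\,ds,\\
-\Delta T\bu&=\tfrac12\curl\big((\chi_H-\chi_D)\bw\big)=\tfrac12(\bn\times\bw^++\bn\times\bw^-)\,ds.
\end{align*}
The first line says that $\bu=S\brho$ with $\brho=\bn\times\nabla(\psi^+-\psi^-)\in V$. The second says that $T\bu=SM\brho$.

The formula for $A_n$ follows from \eqref{A} and the expansion $z/(t+z(1-t))=\sum_{n\ge1}z^n(t-1)^{n-1}t^{-n}$, because $Q=I$ on $W_1$ and $Q=S(M+\frac12I)S^{-1}$ on $W_3$.
\end{proof}

\begin{remark}
The link with scalar resonances is algebraic. Let $|\mu|<1/2$ and $s=\frac12(\chi_H-\chi_D)$. The equation $T\bu=\mu\bu$ says that $\mathbf{e}=(s-\mu)\curl\bu$ lies in $\ker\Pi$. Since $(s+\mu)(s-\mu)=1/4-\mu^2$ is a nonzero constant, $\bu\mapsto\mathbf{e}$ maps the eigenspace bijectively onto:
\[
\{\mathbf{e}\in\ker\Pi:\ (s+\mu)\,\mathbf{e}\in\ran\Pi\}.
\]
For $\alpha\neq0$, these are the fields $\mathbf{e}=\nabla\phi$ with $\nabla\cdot((s+\mu)\nabla\phi)=0$. Such a $\phi$ is harmonic in each phase, so it is a scalar single layer potential $S\rho$. In terms of the Neumann--Poincar\'e operator $K^*$, normalized by $\partial_{\bn}S\rho\,|^\pm=\mp\frac12\rho+K^*\rho$, the transmission condition becomes $K^*\rho=\mu\rho$. For $\alpha=0$, the fields are $\mathbf{e}=\nabla\phi+\mathbf{c}$ with $\mathbf{c}$ constant, and the flux $(s+\mu)\mathbf{e}$ must be divergence-free with mean zero.
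\end{remark}

\section{Conclusions}

The analytic continuation of the band structure, the convergence radius, the separation of spectral branches and the truncation estimates of \cite{LVJA} have been derived without boundary integral operators. The geometry of the crystal enters through Lemma~\ref{reflection} alone, and the quasi-momentum enters the estimates through the Poincar\'e constant $\kappa^{-1}$. One argument therefore covers every $\alpha\in Y^*$ and every configuration of $C^1$ inclusions inside the cell, whatever its topology.

\end{document}
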